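\documentclass[12pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal C}
\newcommand{\Z}{\mathcal Z}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\Ker}{Ker}

\title{\textsc{Pretorsion theories through one exact sequence}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.} Mantovani and Messora showed that, in a
semi-prenormal category, torsion theories relative to a class of trivial
objects correspond to weakly hereditary normal closure operators, and that the
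characteristic ones correspond to certain factorisation systems. We give short
proofs of both correspondences, and of the hereditary form of the first,
directly from the axioms. They rest on a single lemma: for a normal epimorphism
$e$, the sequence $\Ker e\to\Ker(ge)\to\Ker g$ is exact.

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Dickson's torsion theories \cite{D} make sense in any category in which some
objects have been declared trivial, and in this generality they are known as
pretorsion theories \cite{FFG}. In homological categories, Bourn and Gran
\cite{BG} classified torsion theories by closure operators, while Everaert and
Gran \cite{EG} classified those satisfying a normality condition by
factorisation systems. A non-pointed form of the latter result, for regular
protomodular categories, is due to Cappelletti and Montoli \cite{CM}. Mantovani
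and Messora \cite{MM} extended both classifications to semi-prenormal
categories. These two extensions are the main results of Sections~4 and~5 of
their paper, and the first is specialised to hereditary torsion theories in its
Section~6.

The method of \cite{MM} is to adapt the homological proofs, leaving several
steps to \cite{BG} and \cite{EG}. This requires relative versions of a number
of tools:
\begin{itemize}
\item the factorisation system formed by normal epimorphisms and maps with
trivial kernel;
\item the pullback criterion for a morphism of exact sequences;
\item the description of exact sequences by pullback--pushout squares;
\item Noether's third isomorphism theorem;
\item the detection of torsion-free subcategories by idempotent radicals, and
of heredity by a preservation property of the reflector.
\end{itemize}

The purpose of this note is to prove the same three results without these
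tools. In their place we use the exact sequence
\[
\Ker e\longrightarrow\Ker(ge)\longrightarrow\Ker g ,
\]
which is available for every normal epimorphism $e$ and takes a few lines to
establish. Two observations make it sufficient. First, a closure operator is
determined by its closed subobjects, and here these are just the kernels of
maps into the given subcategory. So most closure axioms need no verification,
and we never have to compare two quotients. Second, whether a normal
epimorphism is orthogonal to a map depends only on their two kernel objects.
The sequence then turns a factorisation of a map into a torsion presentation of
its kernel, and conversely. Thus the same argument gives both directions of the
second correspondence, including the normality condition.

The statements and the formulas for the correspondences are those of
\cite{BG,EG,MM}; what we contribute is the proof. Its ingredients also have
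precedents. The sequence is the beginning of the classical kernel--cokernel
sequence, and instances of it are used for other purposes in
\cite[Section~3]{MM}. Closing a subobject by means of maps into a subcategory
goes back to Salbany \cite{S}; for kernels, see \cite{CDT}. In homological
categories, closed subobjects are known to be those whose quotient lies in the
subcategory \cite[Section~5]{DEG}. A different general approach to
epireflective subcategories, through closure operators on a class of
epimorphisms closed under composition, is given in \cite{DGJ}.

Sections~\ref{s:prel} and~\ref{s:context} contain the definitions and the
exact sequence. Sections~\ref{s:clo} and~\ref{s:fs}, which are independent of
each other, prove the two correspondences. Section~\ref{s:her} treats heredity.

\section{Preliminaries}\label{s:prel}

We fix a category $\C$ and a subcategory $\Z$. All subcategories are full and
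replete. Kernels, cokernels, exactness and torsion theories are always relative
to $\Z$, which we omit from the terminology.

\subsection*{Kernels relative to trivial objects}

A map is \emph{trivial} if it factors through an object of $\Z$. We say that
$g$ \emph{kills} $x$ if $gx$ is trivial. A \emph{kernel} of $g$ is a map
$\ker g\colon\Ker g\to X$, killed by $g$, through which every map killed by $g$
factors uniquely. \emph{Cokernels} are dual. Kernels are monic and cokernels
are epic, and they are called \emph{normal monomorphisms} and \emph{normal
epimorphisms}. A sequence $K\xrightarrow{k}X\xrightarrow{e}Q$ is \emph{exact}
if $k$ is a kernel of $e$ and $e$ is a cokernel of $k$. We use three elementary
facts and their duals.
\begin{itemize}
\item[(K1)] A pullback of $\ker g$ along $f$ is a kernel of $gf$.
\item[(K2)] If a normal monomorphism $k$ has a cokernel $q$, then $k=\ker q$.
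\item[(K3)] If $k$ is a normal monomorphism and $kx$ is trivial, then $x$ is
trivial.
\end{itemize}
For (K1), both have the same universal property. Now let $k=\ker g$. For (K2),
$g$ factors through $q$, so it kills whatever $q$ kills. For (K3), write
$kx=zu$ with the domain of $z$ in $\Z$. Then $g$ kills $z$, so $z=kz'$ and
$x=z'u$.

\subsection*{Torsion theories}

\begin{definition}
A \emph{torsion theory} is a pair $(\T,\F)$ of subcategories such that all maps
from objects of $\T$ to objects of $\F$ are trivial, and each object $X$ has a
\emph{presentation}, that is, an exact sequence
$T\xrightarrow{t_X}X\xrightarrow{\eta_X}B$ with $T\in\T$ and $B\in\F$. We then
call $\F$ \emph{torsion-free}.
\end{definition}

A map from $X$ into $\F$ kills $t_X$, so it factors uniquely through $\eta_X$.
Hence $\eta_X$ is a reflection into $\F$, and presentations are unique up to
isomorphism. If $t_X$ is trivial, then its cokernel $\eta_X$ is invertible and
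$X\in\F$. This and its dual give
\begin{equation}\label{perp}
\begin{aligned}
\F&=\{X\mid\text{every map from an object of $\T$ to $X$ is trivial}\},\\
\T&=\{X\mid\text{every map from $X$ to an object of $\F$ is trivial}\}.
\end{aligned}
\end{equation}

\section{The context and the exact sequence}\label{s:context}

From now on $\C$ is semi-prenormal in the following sense. The third axiom
originates in the work of Grandis \cite{G}.

\begin{definition}[\cite{PN,MM}]
The category $\C$ is \emph{semi-prenormal} if $\Z$ is coreflective with monic
counit and
\begin{itemize}
\item[(P1)] pullbacks along normal monomorphisms exist;
\item[(P2)] normal monomorphisms have cokernels;
\item[(P3)] normal epimorphisms are stable under pullback along normal
monomorphisms.
\end{itemize}
\end{definition}

Let $N(X)$ be the ordered class of normal monomorphisms into $X$, taken up to
isomorphism. By (P1) and (K1), each $f\colon Y\to X$ gives a monotone pullback
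map $f^*\colon N(X)\to N(Y)$, with $f^*(\ker g)=\ker(gf)$. The counit at $X$ is
a kernel of $1_X$. It is trivial, hence least in $N(X)$, and we denote it by
$0_X$ or $0$. In particular every map $f$ has a kernel, namely $f^*0$.

We write $q_a\colon X\to X/a$ for the cokernel of $a\in N(X)$. By (K2) and its
dual, $a=\ker q_a=q_a^*0$, and every normal epimorphism is the cokernel of its
kernel. Note also that
\[
a\le\ker g\iff g\text{ kills }a\iff g\text{ factors through }q_a .
\]

\begin{lemma}\label{key}
Let $e\colon X\to Q$ be a normal epimorphism.
\begin{itemize}
\item[(i)] For every $g\colon Q\to Y$, the induced sequence
\[
\Ker e\xrightarrow{\ j\ }\Ker(ge)\xrightarrow{\ p\ }\Ker g
\]
is exact, and $p$ is the pullback of $e$ along $\ker g$.
\item[(ii)] For $b,b'\in N(Q)$, if $e^*b\le e^*b'$ then $b\le b'$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $b=\ker g$ and $s=e^*b=\ker(ge)$, and consider the diagram
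\[
\begin{tikzcd}[column sep=large]
\Ker e\arrow[r,"j"]\arrow[dr,"\ker e"']
 &\Ker(ge)\arrow[r,"p"]\arrow[d,"s"]&\Ker g\arrow[d,"b"]\\
 &X\arrow[r,"e"']&Q
\end{tikzcd}
\]
whose square is a pullback. By (K3), $p$ kills a map $x$ if and only if
$bp=es$ does. This means that $sx$ factors through $\ker e=sj$, that is, $x$
factors through the monomorphism $j$. So $j=\ker p$. By (P3), $p$ is a normal
epimorphism, and (i) follows.

For (ii), keep this notation with $g=q_b$. If $s\le e^*b'$, then
$q_{b'}bp=q_{b'}es$ is trivial. By the dual of (K3) so is $q_{b'}b$, whence
$b\le b'$.
\end{proof}

\section{Closure operators and their closed subobjects}\label{s:clo}

In this section we prove the correspondence of \cite[Section~4]{MM}, whose
pointed model is \cite[Theorems~2.4 and~4.15]{BG}. It is assumed in \cite{MM}
that $\Z$ is also reflective, but we shall not need this here.

\begin{definition}
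A \emph{normal closure operator} is a family of monotone maps
$c\colon N(X)\to N(X)$ such that
\[
a\le c(a),\qquad c(c(a))=c(a),\qquad c(f^*a)\le f^*c(a)
\]
for all $a\in N(X)$ and $f\colon Y\to X$, with equality in the last relation
when $f$ is a normal epimorphism. We call $a$ \emph{closed} if $c(a)=a$, and
\emph{dense} if $c(a)$ is invertible. The operator is \emph{weakly hereditary}
if, for each $a$, the map $j$ defined by $a=c(a)\,j$ is dense. (This map is
normal, since $j=c(a)^*a$.)
\end{definition}

Pullbacks of closed subobjects are closed. Moreover $c(a)$ is the least closed
subobject above $a$, so $c$ is determined by its closed subobjects.

A subcategory $\F$ is \emph{normal-epi-reflective} if it is reflective and the
components of the unit are normal epimorphisms. By an \emph{$\F$-kernel} we
mean the kernel of a map whose codomain lies in $\F$.

\begin{proposition}\label{clo}
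Normal-epi-reflective subcategories $\F$ are in bijection with normal closure
operators $c$. The closed subobjects are the $\F$-kernels, and
\[
\F=\{X\mid 0_X\text{ is closed}\}.
\]
The subcategory $\F$ is torsion-free if and only if $c$ is weakly hereditary,
and its torsion class is then
\[
\T=\{X\mid 0_X\text{ is dense}\}.
\]
\end{proposition}

\begin{proof}
\emph{From $\F$ to $c$.} Let $\eta$ be the unit, and put
$c(a)=\ker(\eta_{X/a}\,q_a)$. A map from $X$ into $\F$ that kills $a$ factors
through $\eta_{X/a}\,q_a$. Hence
\begin{center}
$c(a)$ is the least $\F$-kernel above $a$.
\end{center}
So $c$ is extensive, monotone and idempotent, and its closed subobjects are the
$\F$-kernels. Also $c(f^*a)\le f^*c(a)$, because $f^*c(a)$ is an $\F$-kernel
above $f^*a$.

Let $e\colon X\to Q$ be a normal epimorphism and $b\in N(Q)$. Write
$c(e^*b)=\ker h$, with $h$ a map into $\F$. Since $\ker e\le e^*b\le\ker h$, we
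have $h=ge$ for some $g$. Then $e^*b\le e^*(\ker g)$, so $b\le\ker g$ by
Lemma~\ref{key}(ii). Therefore $c(b)\le\ker g$ and
$e^*c(b)\le\ker h=c(e^*b)$. Thus $c$ is a normal closure operator.

Finally, $c(0_X)=\ker\eta_X$ and $\eta_X$ is a normal epimorphism. So $0_X$ is
closed exactly when $\eta_X$ is invertible, that is, when $X\in\F$.

\smallskip
\emph{From $c$ to $\F$.} Put $\F=\{X\mid 0_X\text{ is closed}\}$. Every
$\F$-kernel is closed, being of the form $g^*0$ with $0$ closed. Conversely, if
$a$ is closed, then
\[
q_a^*c(0)=c(q_a^*0)=c(a)=a=q_a^*0 .
\]
By Lemma~\ref{key}(ii), $X/a\in\F$, so $a$ is an $\F$-kernel. In particular
$X/c(0_X)\in\F$. Any map from $X$ into $\F$ has a closed kernel, so it kills
$c(0_X)$ and factors uniquely through $X\to X/c(0_X)$. Hence $\F$ is
normal-epi-reflective.

The two constructions are mutually inverse: we have recovered $\F$ from its
operator, and the closed subobjects of $c$ from its subcategory.

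\smallskip
\emph{Torsion.} Put $\T=\{X\mid 0_X\text{ is dense}\}$. As
$c(0_X)=\ker\eta_X$, we have $X\in\T$ if and only if $\eta_X$ is trivial, that
is, if and only if all maps from $X$ into $\F$ are trivial.

Suppose that $c$ is weakly hereditary, and let $t=c(0_X)\colon T\to X$. Then
$t^*0_X$ is dense, and it equals $0_T$ by (K3). So $T\in\T$, and $(t,\eta_X)$
is a presentation of $X$. Thus $(\T,\F)$ is a torsion theory.

Suppose that $\F$ is torsion-free. By \eqref{perp} its torsion class is $\T$.
Given $a\colon A\to X$ in $N(X)$, apply Lemma~\ref{key}(i) to $e=q_a$ and
$g=\eta_{X/a}$. We obtain an exact sequence
$A\xrightarrow{j}P\xrightarrow{p}T$ with $a=c(a)\,j$ and $T\in\T$. Then
$c(j)=c(p^*0_T)=p^*c(0_T)$ is invertible.
\end{proof}

\section{Factorisation systems and their kernels}\label{s:fs}

We turn to the correspondence of \cite[Section~5]{MM}, whose pointed model is
in \cite[Section~3]{EG}. As in \cite{MM}, we assume in this section that $\Z$
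is reflective.

Write $e\perp m$ if, whenever $mu=ve$, there is a unique $d$ with $de=u$ and
$md=v$. A \emph{factorisation system} is a pair $(\E,\M)$ of classes of maps,
closed under composition with isomorphisms, such that $e\perp m$ for all
$e\in\E$ and $m\in\M$, and every map has the form $me$ with $e\in\E$ and
$m\in\M$. Each class then consists of all maps orthogonal, on the appropriate
side, to the other class \cite{FK}.

\begin{definition}\label{char}
A torsion theory is \emph{characteristic} if $k\,t_K$ is a normal monomorphism
for every normal monomorphism $k\colon K\to X$.
\end{definition}

This is condition (N) of \cite{EG}, and it is the condition verified in the
proof in \cite{MM}; see Remark~\ref{wording}.

By reflectivity, each object $K$ is the domain of a trivial map, and $1_K$ is a
kernel of that map. Let $\rho_K$ be the cokernel of $1_K$. It is a trivial
normal epimorphism with $\Ker\rho_K=K$, and every trivial map out of $K$
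factors through it. Taking $g=1$ in Lemma~\ref{key}(i), we find that
\begin{equation}\label{rho}
\text{the pullback of a normal epimorphism $e$ along $0$ is $\rho_{\Ker e}$.}
\end{equation}
In particular the codomain of $\rho_K$ lies in $\Z$, so $\rho_K$ is the
reflection of $K$ into $\Z$.

\begin{lemma}\label{orth}
For an object $K$ and a map $m$, the following are equivalent:
\begin{itemize}
\item[(i)] every map $K\to\Ker m$ is trivial;
\item[(ii)] $e\perp m$ for every normal epimorphism $e$ with $\Ker e\cong K$;
\item[(iii)] $\rho_K\perp m$.
\end{itemize}
\end{lemma}

\begin{proof}
By (K3), condition (i) says that every map with domain $K$ killed by $m$ is
trivial. Assume this, and let $mu=ve$ with $e$ as in (ii). Then $m$ kills
$u\ker e$, which is therefore trivial, so $u=de$ for a unique $d$. Since $e$ is
epic, $md=v$. Condition (iii) is a case of (ii). Finally, assume (iii) and let
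$m$ kill a map $x$ with domain $K$. Then $mx=v\rho_K$ for some $v$, so
$x=d\rho_K$ for some $d$, and $x$ is trivial.
\end{proof}

\begin{proposition}\label{fs}
Characteristic torsion theories $(\T,\F)$ are in bijection with the
factorisation systems $(\E,\M)$ in which $\E$ consists of normal epimorphisms
and is stable under pullback along normal monomorphisms. The bijection is given
by
\begin{equation}\label{EM}
\E=\{e\text{ a normal epimorphism}\mid\Ker e\in\T\},\qquad
\M=\{m\mid\Ker m\in\F\},
\end{equation}
and its inverse by $\T=\{K\mid\rho_K\in\E\}$ and $\F=\{K\mid\rho_K\in\M\}$.
\end{proposition}

\begin{proof}
\emph{From $(\T,\F)$ to $(\E,\M)$.} The classes \eqref{EM} are closed under
composition with isomorphisms, and they are orthogonal by Lemma~\ref{orth}. The
class $\E$ is stable as required by Lemma~\ref{key}(i).

Given a map $f$ with kernel $k\colon K\to X$, let $e$ be the cokernel of the
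normal monomorphism $k\,t_K$. Then $e\in\E$, and $f=me$ for some $m$. The exact
sequence of Lemma~\ref{key}(i) reads
\[
\Ker e\xrightarrow{\ t_K\ }K\longrightarrow\Ker m .
\]
So $\Ker m$ is the codomain of the cokernel of $t_K$, which lies in $\F$. Hence
$m\in\M$.

\smallskip
\emph{From $(\E,\M)$ to $(\T,\F)$.} Put $\T=\{K\mid\rho_K\in\E\}$, and define
$\F$ by the first line of \eqref{perp}. If $e\in\E$, then $\Ker e\in\T$ by
\eqref{rho} and stability. Conversely, by Lemma~\ref{orth}, a normal
epimorphism with kernel in $\T$ is orthogonal to all of $\M$, so it lies in
$\E$. This is the first formula of \eqref{EM}. The second follows from it by
Lemma~\ref{orth}, since $\M$ consists of the maps orthogonal to all of $\E$.

Given a normal monomorphism $k\colon K\to X$, factor $q_k=me$ with $e\in\E$ and
$m\in\M$. The exact sequence of Lemma~\ref{key}(i) reads
\[
\Ker e\xrightarrow{\ j\ }K\longrightarrow\Ker m .
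\]
By \eqref{EM} it is a presentation of $K$, and $kj=\ker e$ is normal. Taking
$k=1_X$, we see that every object has a presentation, so $(\T,\F)$ is a torsion
theory. Taking $k$ arbitrary, we see that it is characteristic.

\smallskip
We have just recovered $(\E,\M)$ from its torsion theory by \eqref{EM}. In the
other direction, $\Ker\rho_K=K$, so \eqref{EM} implies
$\T=\{K\mid\rho_K\in\E\}$ and $\F=\{K\mid\rho_K\in\M\}$. The constructions are
therefore mutually inverse.
\end{proof}

\begin{remark}\label{wording}
In the arXiv text of \cite{MM}, the definition of `characteristic' has the two
monomorphisms in the opposite order: it asks that $t_X\,k$ be normal for every
normal $k$ into the torsion part of $X$. This must be a slip. In groups, the
system (surjections, injections) corresponds to the torsion theory in which
every group is torsion, and that wording would make normality of subgroups
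transitive. Definition~\ref{char} is the intended one, and
Proposition~\ref{fs} shows that it is exactly the condition needed.
\end{remark}

\section{The hereditary case}\label{s:her}

It remains to specialise Proposition~\ref{clo}, as is done in
\cite[Section~6]{MM} following \cite[Proposition~5.4]{BG}. Again $\Z$ need not
be reflective. A map $m$ has \emph{trivial kernel} if $\ker m=0$, or
equivalently if it kills only trivial maps.

\begin{definition}
A torsion theory $(\T,\F)$ is \emph{hereditary} if $X\in\T$ whenever there is a
map $m\colon X\to Y$ with trivial kernel and $Y\in\T$. A normal closure
operator is \emph{hereditary} if $c(f^*a)=f^*c(a)$ for all $f$ and $a$.
\end{definition}

\begin{proposition}\label{her}
The bijection of Proposition~\ref{clo} restricts to a bijection between
hereditary torsion theories and hereditary normal closure operators.
\end{proposition}

\begin{proof}
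Let $c$ be hereditary. Then $c\bigl(c(a)^*a\bigr)=c(a)^*c(a)$ is invertible, so
$c$ is weakly hereditary and defines a torsion theory $(\T,\F)$. If
$m\colon X\to Y$ has trivial kernel and $Y\in\T$, then
$c(0_X)=c(m^*0_Y)=m^*c(0_Y)$ is invertible. Hence $X\in\T$.

Conversely, let $(\T,\F)$ be hereditary, and take $f\colon Y\to X$ and
$a\in N(X)$. Let $e\colon Y\to Q$ be the cokernel of $f^*a=\ker(q_af)$, and
write $q_af=me$. Then $e^*(\ker m)=f^*a=e^*0$, so $m$ has trivial kernel by
Lemma~\ref{key}(ii).

Let $t=c(0_{X/a})\colon T\to X/a$, so that $T\in\T$, and let
$s=m^*t\colon S\to Q$. The other projection $m'\colon S\to T$ satisfies
$tm'=ms$. Since $m$ and $s$ kill only trivial maps, so does $m'$. Thus $S\in\T$
by heredity, so $\eta_Q$ kills $s$, that is, $s\le c(0_Q)$. Therefore
\[
f^*c(a)=f^*q_a^*t=e^*s\le e^*c(0_Q)=c(e^*0_Q)=c(f^*a),
\]
and the opposite inequality holds for every closure operator.
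\end{proof}

\end{document}
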